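\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\sO}{{\mathcal O}}
\newcommand{\sT}{{\mathcal T}}
\newcommand{\sZ}{{\mathcal Z}}
\newcommand{\A}{{\mathbb A}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\TCH}{\operatorname{TCH}}
\newcommand{\TZ}{\operatorname{Tz}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\id}{{\operatorname{id}}}
\newcommand{\un}{\underline}
\newcommand{\ov}{\overline}

\begin{document}
\title[The module structure of additive Chow groups]
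{A short proof of the module structure of additive higher Chow groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Krishna and Levine that the additive
higher Chow groups of a smooth projective variety are a module over its higher
Chow groups, and that those of a smooth quasi-projective variety are a module
over its Chow ring. The proof is valid over any field.

The required moving lemma is proved in full, by moving divisors on the blow-up
of the diagonal. The modulus condition is then rewritten as a bound on the
dimension of a closed set, so that a dimension count shows products to be
admissible.

Finally, we deduce the surjectivity of Park's regulator on $1$-cycles from a
single family of explicit curves.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}
Bloch's higher Chow groups \cite{Bloch} of a scheme do not depend on its
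nilpotents. As a first step towards a theory that does, Bloch and Esnault
\cite{BE} studied zero-cycles subject to a modulus condition. R\"ulling
\cite{Ruelling} identified the resulting groups with the de Rham-Witt forms of
the base field, and Park \cite{Park} defined additive higher Chow groups
$\TCH_s(X,q;m)$ in all dimensions.

The structure theory of these groups begins with the theorem of Krishna and
Levine \cite[theorem~4.10]{KL}. For $X$ smooth and projective over a perfect
field, it provides products
\[
\CH^r(X,p)\otimes\TCH_s(X,q;m)\to\TCH_{s-r}(X,p+q;m)
\]
that are associative, commute with flat pull-back and satisfy the projection
formulas. For quasi-projective $X$ it gives the same when $p=0$. The action of
correspondences and the projective bundle and blow-up formulas follow formally
\cite[\S5]{KL}.

The difficulty lies in a moving lemma for the closures of higher Chow cycles in
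$X\times(\P^1)^p$. It is obtained in \cite{KL} by adapting the method of Chow
\cite{Chow}, in the form given to it by Bloch and Levine
\cite[part~I, II.3.5]{Levine}. One treats $\P^n$ by a chain of generic
translations, reduces to $\P^n$ by Chow's lemma on generic projecting cones, and
descends from a transcendental extension of the base field. Krishna and Park
\cite{KP1,KP2} later treated other modulus conditions, which pass to closed
subvarieties. For the ``sum'' condition this makes closures unnecessary, and
\cite{KP2} obtains the action for all $p$ on quasi-projective varieties. That
proof quotes Bloch's moving lemma \cite{Bloch,BlochMov}, so it rests on the same
geometry, and it does not cover the ``sup'' condition of \cite{Park,KL}.

Our purpose is to prove the whole theorem of Krishna and Levine, moving lemma
included, from the basic formalism of \cite{Fulton} alone. The result is
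theorem~\ref{thm:main}, and it holds over any field. There are two
simplifications.

The first is a new proof of the moving lemma. If $\dim X=d$ and $E$ is the
exceptional divisor on the blow-up of the diagonal of $X\times X$, then the
diagonal is the push-forward of $(-1)^{d-1}E^d$. To move it, one need only move
divisors off finitely many points. This gives an explicit chain homotopy, which
lowers the excess of an intersection by one because the fibers of $E$ have
dimension $d-1$. No projecting cone, group action or field extension is used,
and $\P^n$ plays no special role.

The second is to attach to an additive cycle $W$ a closed set $\Sigma(W)$ such
that the modulus condition reads $\dim\Sigma(W)\le\dim W-2$. Products,
push-forward and pull-back are then handled by evident inclusions between these
sets. In particular, we never normalize a product, which is the step of
\cite{KL} that needs a perfect field.

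Several ingredients are borrowed. Induction on the excess is Chow's. From
\cite{KL} we take the plan of fixing the additive cycle and moving the other one
together with the closures of its faces, and the use of a projective closure
when $p=0$. The formula for the diagonal is the classical one for Segre classes
\cite[\S4.2]{Fulton}, and cutting by one divisor at a time is familiar from the
St\"uckrad-Vogel algorithm \cite{vanGastel}. Schreieder \cite{Schreieder} moves
cohomology classes by moving the diagonal, with the moving lemma of Chow and
Levine as his input.

Section~\ref{sec:cycles} contains the moving lemma, section~\ref{sec:additive}
the description of the modulus condition, and section~\ref{sec:action} the
theorem. Section~\ref{sec:reg}, which is independent of these, shortens the
application to regulators in \cite[\S7]{KL}. We do not revisit the motivic and
logarithmic constructions of \cite{KL}.

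\section{Cycle complexes}\label{sec:cycles}

Fix a field $k$. Schemes are separated and of finite type over $k$, and a
variety is an integral quasi-projective scheme. Flat morphisms have constant
relative dimension. We put $\dim\emptyset=-\infty$, write $|Z|$ for the support
of a cycle $Z$, and write $f$ for $f\times\id$.

\subsection{Higher Chow cycles}
Let $\square=\P^1\setminus\{1\}$, and let $y_1,\ldots,y_n$ be the coordinates on
$\square^n$. A \emph{face} $F$ is obtained by setting some of the $y_i$,
possibly none, equal to $0$ or $\infty$. For a cycle or closed subset $Z$ of
$X\times\square^n$, put
\[
Z_F=|Z|\cap(X\times F),
\]
and let $\ov{Z_F}$ be the closure of $Z_F$ in $X\times(\P^1)^n$.

Let $\un z_s(X,n)$ be the group of cycles $Z$ of dimension $s+n$ with
$\dim Z_F\le s+\dim F$ for all $F$. Intersection with $y_i=\epsilon$ gives face
maps $\partial_i^\epsilon$ and the boundary
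$\partial=\sum_i(-1)^i(\partial_i^\infty-\partial_i^0)$. A cycle is
\emph{degenerate} if each of its components is pulled back along some coordinate
projection $\square^n\to\square^{n-1}$. The quotient $z_s(X,*)$ by the
degenerate cycles has the non-degenerate integral cycles as a basis, and its
homology is $\CH_s(X,*)$. For a variety $X$, an upper index $r$ stands for the
lower index $\dim X-r$.

\subsection{Intersections with supports}
Write $A_\ell(S)$ for the Chow group of $\ell$-cycles on $S$. We use the
following facts, whose proofs involve no moving lemma.

\medskip\noindent
(I1) \cite[\S\S2.2--2.5]{Fulton} A \emph{pseudo-divisor} $D=(L,|D|,\sigma)$
consists of a line bundle $L$, a closed subset $|D|$ and a trivialization
$\sigma$ of $L$ outside $|D|$. It can be pulled back along any morphism. For an
$\ell$-cycle $\alpha$ there is a class
$D\cdot\alpha\in A_{\ell-1}(|D|\cap|\alpha|)$, whose image in
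$A_{\ell-1}(|\alpha|)$ is $c_1(L)\cap\alpha$. For an effective Cartier divisor
meeting $\alpha$ properly, it is the usual intersection cycle. The operators
$D\cdot(-)$ respect rational equivalence. They commute with one another, with
flat pull-back, with proper push-forward, and with enlarging $|D|$.

\medskip\noindent
(I2) \cite[theorems~6.2, 6.4 and \S8.1]{Fulton} If $Y$ is a smooth variety and
$\alpha,\beta$ are cycles on $Y$-schemes, pulling $\alpha\times\beta$ back along
the diagonal of $Y$ gives a class
\[
\alpha\cdot_Y\beta\in A_{\dim\alpha+\dim\beta-\dim Y}(|\alpha|\times_Y|\beta|).
\]
This product is commutative, with unit $[Y]$. In each variable it commutes with
flat pull-back, proper push-forward and intersection with Cartier divisors. If
$Y\to Y'$ is a morphism of smooth varieties and $\gamma$ is a cycle on a
$Y'$-scheme, then
$(\gamma\cdot_{Y'}\alpha)\cdot_Y\beta=\gamma\cdot_{Y'}(\alpha\cdot_Y\beta)$.

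\medskip
When $\dim S\le\ell$, the group $A_\ell(S)$ is just the group of $\ell$-cycles
on $S$. So once the supports have the expected dimension, the classes above are
cycles and the identities above are identities of cycles.

\subsection{The moving lemma}
Let $X$ be a smooth variety of dimension $d$, and let $\sT$ be a finite set of
$X$-schemes.

\begin{defn}
Let $e\ge0$. A cycle $Z\in\un z^r(X,n)$ has \emph{excess $\le e$} if
\begin{equation}\label{eqn:excess}
\dim(\ov{Z_F}\times_XT)\le\dim T+\dim F-r+e
\end{equation}
for all faces $F$ and all $T\in\sT$. If this holds with $e=0$, we call $Z$
\emph{good for $\sT$}.
\end{defn}

The condition passes to components, sums and faces, so it defines subcomplexes
$z^r(X,*)_{\sT,e}$ of $z^r(X,*)$. Every cycle has excess $\le d$, because
$\dim\ov{Z_F}\le d+\dim F-r$.

Choose an open immersion $j:X\to\bar X$ into a projective variety, which may be
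singular. If $X$ is projective, then $\bar X=X$.

\begin{lem}\label{lem:homotopy}
Suppose $d\ge1$. Let $\sZ$ be a finite set of integral cycles in
$\un z^r(\bar X,*)$, closed under taking components of faces, and let
$\langle\sZ\rangle\subset z^r(\bar X,*)$ be the subcomplex it spans. There are
homomorphisms $h,\rho:\langle\sZ\rangle\to z^r(X,*)$, of degrees $1$ and $0$,
such that
\begin{enumerate}
\item $\partial h+h\partial=j^*-\rho$;
\item if $Z\in\sZ$ and $j^*Z$ has excess $\le e$, then $hZ$ has excess $\le e$
and $\rho Z$ has excess $\le\max(e-1,0)$.
\end{enumerate}
\end{lem}

\begin{proof}
{\bf Step 1: the blow-up.} Let $P$ be the blow-up of $\bar X\times X$ along the
diagonal copy of $X$, which is closed. Let $E$ be the exceptional divisor,
$L=\sO_P(E)$, and $\pi_1:P\to\bar X$, $\pi_2:P\to X$ the projections. The map
$\pi_2$ is projective. The map $\pi_1$ is smooth of relative dimension $d$: this
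is clear off $E$, and over $X$ it is the blow-up of the smooth family
$X\times X\to X$ along a section. On $E$ both maps restrict to the same
$\P^{d-1}$-bundle $\pi:E\to X$, and $L|_E=\sO(-1)$.

For an $\bar X$-scheme $S$, an $X$-scheme $T$ and a $P$-scheme $V$, write
\[
V(S,T)=S\times_{\bar X}V\times_XT.
\]
The part of $P(S,T)$ over $P\setminus E$ is open in $S\times T$. The part over
$E$ is a $\P^{d-1}$-bundle over $S\times_{\bar X}T$. Hence
\begin{equation}\label{eqn:key}
\dim P(S,T)\le\max\bigl(\dim S+\dim T,\ \dim(S\times_{\bar X}T)+d-1\bigr).
\end{equation}

\noindent
{\bf Step 2: the divisors.} Let $(S,T)$ run through the finitely many pairs with
$S=\ov{Z_F}$, where $Z\in\sZ$ and $F$ is a face, and with $T\in\sT\cup\{X\}$.
A finite set of points of $P$ lies in an affine open subset, and line bundles on
semi-local rings are trivial. So $L$ is trivial on a neighborhood of any finite
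set. We may therefore choose pseudo-divisors $D_i=(L,|D_i|,\sigma_i)$ for
$i=1,\ldots,d$ in turn so that, with
\[
R_0=P,\qquad R_i=|D_1|\cap\ldots\cap|D_i|,
\]
the set $|D_i|$ misses the images of all generic points of all the schemes
$R_{i-1}(S,T)$. Then
\begin{equation}\label{eqn:R}
\dim R_i(S,T)\le\dim P(S,T)-i.
\end{equation}

Next we join $E$ to $D_d$. Let $\sigma$ be the canonical section of $L$, so that
$\phi=\sigma/\sigma_d$ is a regular function on $P\setminus|D_d|$. The union
$\Gamma$ of the graph $y=\phi$ and of $|D_d|\times\P^1$ is closed in
$P\times\P^1$. Define a pseudo-divisor on $P\times\square$ by
\[
G=\Bigl(L,\ \Gamma\cap(P\times\square),\ \frac{y-\phi}{y-1}\,\sigma_d\Bigr).
\]
At $y=\infty$ it restricts to $D_d$. At $y=0$ it restricts to
$(L,E\cup|D_d|,\sigma)$, which is $E$ with enlarged support.

Put $H=\Gamma\cap(R_{d-1}\times\P^1)$. Its fiber at $\infty$ is $R_d$, and its
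fiber at $0$ lies in $R_d\cup E$. Since $H$ is the union of $R_d\times\P^1$ and
a graph over $R_{d-1}\setminus R_d$, \eqref{eqn:R} gives
\begin{equation}\label{eqn:H}
\dim H(S,T)\le\dim P(S,T)-d+1.
\end{equation}

\noindent
{\bf Step 3: the homotopy.} For $Z\in\sZ$ of degree $n$, let $Z'$ be the flat
pull-back of $Z$ to $P\times\square\times\square^n$, and set
\[
hZ=(-1)^{d-1}\pi_{2*}(G\cdot D_1\cdots D_{d-1}\cdot Z')\in A_{\dim Z+1}(N).
\]
Here $N=\pi_2(H(Z,X))\cap(X\times\square^{n+1})$, and $y$ is the first
coordinate of $\square^{n+1}$. Let $F$ be a face of $\square^n$ and
$S=\ov{Z_F}$. Since $\pi_2$ is closed and agrees with $\pi_1$ on $E$,
\begin{align*}
\ov{N_{\square\times F}}&\subset\pi_2(H(S,X)),\\
\ov{N_{\infty\times F}}&\subset\pi_2(R_d(S,X)),\\
\ov{N_{0\times F}}&\subset\pi_2(R_d(S,X))\cup j^{-1}S.
\end{align*}
Note that $j^{-1}S=\ov{(j^*Z)_F}$.

Take $T\in\sT\cup\{X\}$, and suppose that $j^*Z$ satisfies \eqref{eqn:excess}
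for this $T$. Put $b=\dim T+\dim F-r$ and $e'=\max(e-1,0)$. By \eqref{eqn:key},
\[
\dim P(S,T)\le\max(b+d,\ b+e+d-1)=b+d+e'.
\]
By \eqref{eqn:H} and \eqref{eqn:R}, the fiber products over $X$ of the three
sets above with $T$ have dimensions at most
\begin{equation}\label{eqn:bounds}
b+1+e',\qquad b+e',\qquad b+e
\end{equation}
respectively. For $T=X$ we may take $e=0$. Then \eqref{eqn:bounds} says that $N$
and all its faces have at most the expected dimension, so $hZ$ is a cycle in
$\un z^r(X,n+1)$. Define $\rho Z=\partial_1^\infty hZ$. For $T\in\sT$,
\eqref{eqn:bounds} gives (2).

\smallskip\noindent
{\bf Step 4: the faces.} We apply (I1) on $N$ and its faces, adding $|j^*Z|$ to
the face $y=0$. By step~3, this yields identities of cycles. First,
$\partial_{i+1}^\epsilon hZ=h\partial_i^\epsilon Z$. Second, $h$ commutes with
pull-back along the coordinate projections of $\square^n$, so $h$ and $\rho$
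preserve degenerate cycles. Finally, $E\cdot\pi_1^*Z=\pi^*j^*Z$, and so
\begin{align*}
\partial_1^0hZ&=(-1)^{d-1}\pi_{2*}(D_1\cdots D_{d-1}\cdot E\cdot\pi_1^*Z)\\
&=\pi_*\bigl(c_1(\sO(1))^{d-1}\cap\pi^*j^*Z\bigr)=j^*Z.
\end{align*}
The last equality holds on $|j^*Z|$ because $\pi$ is a $\P^{d-1}$-bundle
\cite[proposition~3.1(a)]{Fulton}. Taking the alternating sum of the faces
gives (1).
\end{proof}

\begin{thm}\label{thm:moving}
If $X$ is projective or $p=0$, the map
\[
H_p(z^r(X,*)_{\sT,0})\to\CH^r(X,p)
\]
is an isomorphism.
\end{thm}

\begin{proof}
Write $K_e=z^r(X,*)_{\sT,e}$, so that $K_d=z^r(X,*)$. It is enough to prove that
$H_n(K_e/K_{e-1})=0$ for $1\le e\le d$, if $X$ is projective or $n\le1$.

Take $Z\in K_e$ of degree $n$ with $\partial Z\in K_{e-1}$, written in the basis
of non-degenerate integral cycles. Its closure $\tilde Z$ in
$\bar X\times\square^n$ lies in $\un z^r(\bar X,n)$. This is trivial if
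$X=\bar X$, and for $n\le1$ it says only that no component lies in a proper
face. Apply lemma~\ref{lem:homotopy} to the components of all the sets
$\tilde Z_F$. The map $j^*$ sends the basis elements that it does not kill to
distinct basis elements. Hence each basis element occurring in
$\partial\tilde Z$ restricts to a cycle of excess $\le e-1$, and
\[
Z=\partial h\tilde Z+(h\partial\tilde Z+\rho\tilde Z)\in\partial K_e+K_{e-1}.
\qedhere
\]
\end{proof}

\section{Additive Chow groups}\label{sec:additive}

\subsection{Additive cycles}
Fix $m\ge1$ and let $t$ be the coordinate on $\A^1$. Let
$W\subset X\times\A^1\times\square^n$ be an integral closed subscheme, $\ov W$
its closure in $X\times\A^1\times(\P^1)^n$, and $\nu:\ov W^N\to\ov W$ the
normalization. The \emph{modulus condition} requires that
$W\not\subset\{t=0\}$ and that
\begin{equation}\label{eqn:modulus}
(m+1)\,\nu^*\{t=0\}\le\sup_{1\le i\le n}\nu^*\{y_i=1\}.
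\end{equation}
The supremum of Weil divisors is taken coefficient by coefficient. For $n=0$ it
is zero, and the condition says that $W$ misses $\{t=0\}$.

\begin{defn}[\cite{Park,KL}]
The group $\un\TZ_s(X,n+1;m)$ is freely generated by the integral
$W\subset X\times\A^1\times\square^n$ of dimension $s+n$ such that
\begin{enumerate}
\item[(a)] $\dim W_F\le s+\dim F$ for every face $F$ of $\square^n$;
\item[(b)] $W$ satisfies the modulus condition;
\item[(c)] every $\partial_i^\epsilon W$ lies in $\un\TZ_s(X,n;m)$.
\end{enumerate}
Dividing by degenerate cycles gives the complex $\TZ_s(X,*;m)$, with homology
$\TCH_s(X,*;m)$.
\end{defn}

\subsection{The modulus condition as a dimension bound}
The functions $u_i=t^{m+1}/(1-y_i)$ are regular on $\A^1\times\square^n$.

\begin{defn}
For a closed subset $W\subset X\times\A^1\times\square^n$, let $\widehat W$ be
the closure in $X\times\A^1\times(\P^1)^n\times\A^n$ of the graph of
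$(u_1,\ldots,u_n)|_W$. Put
\[
\Sigma(W)=\widehat W\cap\{t=u_1=\ldots=u_n=0\},
\]
regarded as a closed subset of $X\times(\P^1)^n$.
\end{defn}

The following properties hold because continuous maps send closures into
closures, and closed maps send closures onto closures.
\begin{enumerate}
\item[($\Sigma$1)] Let $\psi$ be the product of a morphism $X'\to X$ with a
coordinate projection $(\P^1)^{p+n}\to(\P^1)^n$, $p\ge0$. If $\psi(W')\subset W$,
then $\psi(\Sigma(W'))\subset\Sigma(W)$.
\item[($\Sigma$2)] If $f:X'\to X$ is proper, then $\Sigma(f(W'))=f(\Sigma(W'))$.
\end{enumerate}
Moreover, $\Sigma$ commutes with finite unions. The set $\Sigma(W_F)$ is the
same whether it is formed in $\square^n$ or in $F\cong\square^{\dim F}$, since
each omitted $u_i$ equals $0$ or $t^{m+1}$ on $F$.

\begin{lem}\label{lem:sigma}
An integral $W$ satisfies the modulus condition if and only if
$\dim\Sigma(W)\le\dim W-2$.
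\end{lem}

\begin{proof}
If $W\subset\{t=0\}$, then $\Sigma(W)=\ov W$ and both conditions fail. Suppose
$W\not\subset\{t=0\}$, and view $\Sigma(W)$ inside $\ov W\cap\{t=0\}$. Let
$\eta$ be a codimension one point of $\ov W^N$, with valuation $v$. The
coefficient of $\nu^*\{y_i=1\}$ at $\eta$ is $\max(0,v(1-y_i))$. So
\eqref{eqn:modulus} fails at $\eta$ exactly when
\begin{equation}\label{eqn:fail}
v(t)>0\quad\text{and}\quad v(u_i)>0\text{ for all }i.
\end{equation}
In that case the $u_i$ lift $\nu$ to $\widehat W$ near $\eta$, and
$\nu(\eta)\in\Sigma(W)$. As $\nu$ is finite, $\dim\Sigma(W)\ge\dim W-1$.

Conversely, suppose $\Sigma(W)$ contains a codimension one point $\xi$ of
$\ov W$. Choose a valuation ring of $k(W)$ dominating $\sO_{\widehat W,\xi}$. It
dominates the local ring of some point $\eta$ of $\ov W^N$ over $\xi$. That
local ring is a discrete valuation ring of $k(W)$, so the two rings are equal,
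and \eqref{eqn:fail} holds at $\eta$.
\end{proof}

\begin{prop}\label{prop:criterion}
A cycle $W$ of dimension $s+n$ on $X\times\A^1\times\square^n$ lies in
$\un\TZ_s(X,n+1;m)$ if and only if, for every face $F$,
\[
\dim W_F\le s+\dim F\quad\text{and}\quad\dim\Sigma(W_F)\le s+\dim F-2.
\]
\end{prop}

\begin{proof}
We may assume that $W$ is integral and satisfies (a). Then every component of
$W_F$ has dimension $s+\dim F$, and $W_F$ is the support of the corresponding
iterated face of $W$, which is an effective cycle. Thus (b) and (c) together say
that every component of every $W_F$ satisfies the modulus condition. Now apply
lemma~\ref{lem:sigma}.
\end{proof}

\subsection{Push-forward and pull-back}
For proper $f$ we have $f(|W|)_F=f(W_F)$ and $\Sigma(f(W_F))=f(\Sigma(W_F))$.
For flat $f$ we have $(f^*W)_F=f^{-1}(W_F)$ and
$\Sigma(f^{-1}(W_F))\subset f^{-1}(\Sigma(W_F))$. By
proposition~\ref{prop:criterion}, the usual operations $f_*$ and $f^*$ on cycles
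therefore preserve additive cycles. They preserve degenerate cycles and commute
with faces by (I1), so they are maps of additive cycle complexes.

\section{The action of higher Chow groups}\label{sec:action}

We construct the products on higher and on additive Chow groups at the same
time. Let $C_s(X,*)$ denote either $z_s(X,*)$ or $\TZ_s(X,*;m)$, and let
$\un C_s(X,*)$ be the corresponding group of cycles. In the first case, omit the
factor $\A^1$ below and read $\Sigma$ as $\emptyset$.

\subsection{Products of cycles}
Let $f:X\to Y$ be a morphism of smooth varieties.

\begin{defn}
For $W\in\un C_s(X,q)$, let $\sT(W)$ consist of the irreducible components $V$
of all the sets $W_F$, together with all the sets $\Sigma(V)$. These are
$Y$-schemes via $f$. A cycle $Z\in\un z^r(Y,p)$ is \emph{good for $W$} if it is
good for $\sT(W)$.
\end{defn}

This property persists when $Z$ or $W$ is replaced by a component or by a face.

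\begin{lem}\label{lem:product}
If $Z$ is good for $W$, then $Z\cdot_YW$ is a cycle in $\un C_{s-r}(X,p+q)$, the
cube coordinates of $Z$ being placed first. It is degenerate if $Z$ or $W$ is,
and
\[
\partial(Z\cdot_YW)=\partial Z\cdot_YW+(-1)^pZ\cdot_Y\partial W.
\]
\end{lem}

\begin{proof}
The product is supported on $N=|Z|\times_Y|W|$. For a face $F'\times F$,
continuity and ($\Sigma$1) give
\[
N_{F'\times F}=Z_{F'}\times_YW_F,\qquad
\Sigma(N_{F'\times F})\subset\ov{Z_{F'}}\times_Y\Sigma(W_F).
\]
Since $Z$ is good for $W$, these sets have dimensions at most $\ell$ and
$\ell-2$, where $\ell=s-r+\dim(F'\times F)$. The first assertion now follows
from proposition~\ref{prop:criterion}. The other two follow from the
compatibility of the product with flat pull-back and with Cartier divisors (I2).
\end{proof}

\subsection{The cap product}

\begin{thm}[Krishna-Levine]\label{thm:main}
Let $X$ be a smooth quasi-projective variety over a field $k$.

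\noindent
{\rm(1)} For projective $X$ there are products
\[
\cap_X:\CH^r(X,p)\otimes\TCH_s(X,q;m)\to\TCH_{s-r}(X,p+q;m)
\]
with $[X]\cap_Xb=b$ and $(a'\cup a)\cap_Xb=a'\cap_X(a\cap_Xb)$. Every morphism
$f:X\to Y$ of smooth projective varieties satisfies
\begin{equation}\label{eqn:proj1}
f_*(f^*a\cap_Xb)=a\cap_Yf_*b.
\end{equation}
If $f$ is flat, then also
\begin{align}
f^*(a\cap_Yb)&=f^*a\cap_Xf^*b,\label{eqn:natural}\\
f_*(a\cap_Xf^*b)&=f_*a\cap_Yb.\label{eqn:proj2}
\end{align}

\noindent
{\rm(2)} The same statements hold for all smooth quasi-projective varieties when
the acting classes have $p=0$, with $f$ assumed projective in \eqref{eqn:proj1}
and \eqref{eqn:proj2}.
\end{thm}

\begin{proof}
We prove both parts together. In either case theorem~\ref{thm:moving} applies to
every class that acts. So such a class has a representative that is good for any
given finite set of schemes, and this representative is unique up to degenerate
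cycles and boundaries of good cycles.

\smallskip\noindent
{\bf Step 1: the definition.} Let $f:X\to Y$ be a morphism, $a\in\CH^r(Y,p)$ and
$b\in H_q(C_s(X,*))$. Represent $b$ by $W$, and $a$ by a cycle $Z$ that is good
for $W$. Set
\[
a\cap_fb=[Z\cdot_YW]\in H_{p+q}(C_{s-r}(X,*)).
\]
By lemma~\ref{lem:product}, this class is defined and does not depend on $Z$.
Suppose $W_1-W_2=\partial W'$ modulo degenerate cycles, and choose $Z$ good for
$W_1$, $W_2$ and $W'$. The same lemma shows that $W_1$ and $W_2$ give the same
class. Choosing $Z$ good for two cycles at once also gives bilinearity. We put
$\cap_X=\cap_{\id_X}$. The cycle $[X]$ is good for every $W$, and acts as the
identity.

For $C=z$, this construction intersects and pulls back cycles in good position.
It therefore gives the usual operations on higher Chow groups:
$a'\cup a=a'\cap_Xa$ and $f^*a=a\cap_f[X]$.

\smallskip\noindent
{\bf Step 2: associativity.} For $g:Y\to Y'$ and $a'\in\CH^{r'}(Y',p')$, we
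claim that
\begin{equation}\label{eqn:assoc}
(a'\cap_ga)\cap_fb=a'\cap_{gf}(a\cap_fb).
\end{equation}
With $Z$ and $W$ as above, represent $a'$ by a cycle $Z'$ that is good for $Z$,
for $Z\cdot_YW$, and for the schemes $\ov{Z_F}\times_YT$ with $T\in\sT(W)$. The
closure of $(Z'\cdot_{Y'}Z)_{F'\times F}$ lies in
$\ov{Z'_{F'}}\times_{Y'}\ov{Z_F}$, and
\[
\dim\bigl(\ov{Z'_{F'}}\times_{Y'}\ov{Z_F}\times_YT\bigr)
\le\dim T+\dim F+\dim F'-r-r'.
\]
Thus $Z'\cdot_{Y'}Z$ is good for $W$, and $|Z'|\times_{Y'}|Z|\times_Y|W|$ has at
most the expected dimension. So \eqref{eqn:assoc} follows from (I2). It includes
the associativity of $\cap_X$. Applied to the maps $\id_X$ and $f$, with middle
factor $[X]$, it also gives
\begin{equation}\label{eqn:relative}
f^*a\cap_Xb=a\cap_fb.
\end{equation}

\noindent
{\bf Step 3: formulas \eqref{eqn:proj1} and \eqref{eqn:natural}.} If $f$ is
projective and $W\in\un C_s(X,q)$, take $Z$ good for $W$ and $f_*W$. If $f$ is
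flat and $W\in\un C_s(Y,q)$, take $Z$ good for $W$ and $f^*W$. In these two
cases (I2) gives
\[
f_*(Z\cdot_YW)=Z\cdot_Yf_*W,\qquad f^*(Z\cdot_YW)=Z\cdot_Yf^*W.
\]
By \eqref{eqn:relative}, these are the two formulas.

\smallskip\noindent
{\bf Step 4: formula \eqref{eqn:proj2}.} Let $f$ be flat and projective, of
relative dimension $c$, and let $W\in\un C_s(Y,q)$ represent $b$. Represent
$a\in\CH^r(X,p)$ by a cycle $Z$ that is good for $f^*W$ and for the schemes
$X\times_YT$ with $T\in\sT(W)$. The cycle $f_*Z$ has codimension $r-c$, and
$\ov{(f_*Z)_F}\subset f(\ov{Z_F})$. Hence
\begin{align*}
\dim\bigl(\ov{(f_*Z)_F}\times_YT\bigr)
&\le\dim\bigl(\ov{Z_F}\times_X(X\times_YT)\bigr)\\
&\le\dim T+\dim F-(r-c),
\end{align*}
so $f_*Z$ is good for $W$. By (I2) we have $f^*W=[X]\cdot_YW$, and therefore
$Z\cdot_Xf^*W=Z\cdot_YW$. The push-forward of this cycle is $f_*Z\cdot_YW$.
\end{proof}

\begin{rem}
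The same proof applies when the supremum in \eqref{eqn:modulus} is replaced by
the sum. One defines $\Sigma$ using the functions
$t^{m+1}/\prod_{i\in I}(1-y_i)$, for all $I\subset\{1,\ldots,n\}$, in place of
the $u_i$. We do not recover the action for $p>0$ on non-projective varieties,
which \cite{KP2} establishes for that condition.
\end{rem}

\section{The regulator on $1$-cycles}\label{sec:reg}

Let $k$ have characteristic zero and let $n\ge3$. Put
$\TCH^{n-1}(k,n;m)=\TCH_{2-n}(\Spec k,n;m)$; its elements are represented by
$1$-cycles on $\A^1\times\square^{n-1}$. Park \cite[theorem~3.1]{Park}
constructs a regulator
\[
R:\TCH^{n-1}(k,n;m)\to\Omega^{n-3}_{k/\Z}.
\]
On an integral curve $W$ it is given by the sum, over the points
$x\in\ov W^N$ with $t=0$, of
\[
(-1)^{l-1}\res_x\Bigl(\frac{1-y_l}{t^e}
\bigwedge_{i>l}\dlog y_i\wedge\bigwedge_{i<l}\dlog y_i\Bigr),
\]
where $l$ is an index with $\ord_x(1-y_l)\ge(m+1)\ord_xt$. In the present
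indexing Park's exponent is $e=m+2$, whereas the formulas in \cite[\S7]{KL} have
$e=m+1$. The computation below is valid for either value.

For algebraically closed $k$, the next result is \cite[theorem~7.1]{KL}. There
it is derived from the module structure, the action of $k^\times$ and a cycle
found by Park. We use instead curves modelled on the Steinberg relation, in the
spirit of Totaro \cite{Totaro}.

\begin{thm}
The map $R$ is surjective for every field $k$ of characteristic zero.
\end{thm}

\begin{proof}
Given $c\in k^\times$ and $b_1,\ldots,b_{n-3}\in k\setminus\{0,1\}$, let
$W\subset\A^1\times\square^{n-1}$ be the curve
\[
y_1=ct^e,\qquad y_2=1-ct^e,\qquad y_{i+2}=b_i.
\]
On $W$, the coordinates $y_1$ and $y_2$ are finite and different from $1$. As
their sum is $1$, they are also different from $0$. So $W$ meets no proper face.
Its closure is the $t$-line, and the modulus condition holds at $t=0$ with
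$l=2$. Thus $W$ defines a class in $\TCH^{n-1}(k,n;m)$. Since $(1-y_2)/t^e=c$
and $\dlog y_1=\dlog c+e\,dt/t$, we get
\[
R(W)=\pm\,e\,c\,\dlog b_1\wedge\ldots\wedge\dlog b_{n-3}.
\]
These forms generate $\Omega^{n-3}_{k/\Z}$ as an abelian group.
\end{proof}

\end{document}
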